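\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\title{Generic smoothly bounded domains are Gromov hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 32F45; Secondary 32T25, 53C23}

\begin{document}

\begin{abstract}
We prove that the Kobayashi distance is Gromov hyperbolic for an open dense set of smoothly bounded domains in $\C^n$, and for every bounded domain of finite type in $\C^2$. Pseudoconvexity is not assumed.
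\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Which smoothly bounded domains $\Omega\subset\subset\C^n$, $n\geq2$, have a Gromov hyperbolic Kobayashi distance $k_\Omega$? The problem goes back to Balogh--Bonk \cite{BB}, who settled the strongly pseudoconvex case.

Their theorem has been extended to domains of finite type that are convex (Zimmer \cite{Zim}), $\C$-convex (Sarkar \cite{Sar}), pseudoconvex in $\C^2$ (Fiacchi \cite{Fia}), or pseudoconvex of Levi corank one (Zhang \cite{Zha}; see also \cite{Unif}). Hyperbolicity fails for convex domains with an analytic disc in the boundary (Gaussier--Seshadri \cite{GS}) and for Worm domains (Arosio--Dall'Ara--Fiacchi \cite{ADF}). Edigarian \cite{Edi} recently showed that it can fail even for a pseudoconvex domain in $\C^3$ with real-analytic boundary.

All these results concern pseudoconvex domains. The non-pseudoconvex ones form an open set, and for them only special hyperbolic examples seem to be known; see Nikolov--Thomas--Trybu\l a \cite{NTT}. This leaves a basic question.

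\begin{question}
Among all smoothly bounded domains, is Gromov hyperbolicity the rule? Or is there an obstruction that survives small perturbations of the boundary?
\end{question}

We show that it is the rule. The answer involves an explicit condition on the $4$-jet of the boundary, which we call {\sl Levi-genericity} (Definition \ref{defgeneric}).

\begin{thm}\label{main}
For every $n\geq 2$, Levi-generic domains are Gromov hyperbolic w.r.t.\ the Kobayashi distance. They form a $C^4$-open and $C^\infty$-dense subset of the set of all smoothly bounded domains in $\C^n$.
\end{thm}

In dimension two, finite type is enough. Thus pseudoconvexity can be removed from the theorem of \cite{Fia}.

\begin{thm}\label{main2}
Every smoothly bounded domain of finite type in $\C^2$ is Gromov hyperbolic w.r.t.\ the Kobayashi distance. In particular, this holds for every bounded domain in $\C^2$ with smooth real-analytic boundary.
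\end{thm}

By \cite{ADF} the finite type hypothesis cannot be dropped, and by \cite{Edi} the statement is false in $\C^3$. The method also gives a criterion for pseudoconvex domains, with no convexity or corank assumption. Let $K_\Omega$ be the Kobayashi--Royden metric and $\delta$ the distance to the boundary.

\begin{thm}\label{main3}
Let $\Omega\subset\subset\C^n$ be smoothly bounded. If $K_\Omega(x;X)\geq c\,|X|\,\delta(x)^{-1/4}$ for some $c>0$, then $(\Omega,k_\Omega)$ is Gromov hyperbolic.
\end{thm}

Here $1/4$ cannot be replaced by an arbitrary positive exponent, because the domain of \cite{Edi} satisfies a bound of this form by \cite{DF2}.

We also determine the Gromov boundary. Fix $o\in\Omega$ and set
\[
\partial_\infty\Omega:=\{p\in\partial\Omega\colon k_\Omega(o,x)\to+\infty\text{ as }x\to p\}.
\]

\begin{thm}\label{main4}
For the domains of Theorems \ref{main}, \ref{main2} and \ref{main3}, the identity extends to a homeomorphism from $\Omega\cup\partial_\infty\Omega$, with the Euclidean topology, onto the union of $\Omega$ and its Gromov boundary. The set $\partial_\infty\Omega$ contains all strongly pseudoconvex points, and the Levi form is positive semidefinite at each of its points.
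\end{thm}

In particular, a biholomorphism $\Omega\to\Omega'$ between two such domains extends to a homeomorphism $\Omega\cup\partial_\infty\Omega\to\Omega'\cup\partial_\infty\Omega'$. Our results are sufficient conditions for hyperbolicity. They do not address the question of \cite{ADF} whether a boundary disc is always an obstruction for complete domains.

Without pseudoconvexity $k_\Omega$ is incomplete, and plurisubharmonic barriers are not available. Moreover, Levi corank $\nu$ is a condition of codimension $\nu^2$, so in high dimension a dimension count cannot rule out very degenerate Levi forms. We therefore do not try to estimate $K_\Omega$ in terms of $\delta(x)$. We use instead the {\sl reach} of $x$, the largest value of $\delta$ on a Kobayashi ball of fixed radius about $x$. If the boundary is concave along an analytic disc, nearby discs climb into the domain and make the reach large. Hence, at the scale of the reach, the Levi form is almost semidefinite along every disc, and Harnack's inequality applies to it. We deduce that the inward normal flow contracts the Kobayashi metric, and we conclude with Bowditch's criterion \cite{Bow}.

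The use of normal lines as substitutes for geodesics comes from \cite{BB}. A different hyperbolicity criterion based on a collar appears in \cite{Unif}. Discs at points with a negative Levi eigenvalue were used to estimate the Kobayashi metric in \cite{Kra,Fu,DNT}. In dimension two we follow Berteloot's rescaling approach \cite{Ber} to Catlin's estimates \cite{Cat}.

\section{Gromov hyperbolicity and the Kobayashi metric -- Basic facts}

We refer to \cite{BH} for Gromov hyperbolic spaces. Our spaces need not be proper or complete.

\begin{dfn}
In a metric space $(S,d)$ put $(x|y)_o:=\frac12[d(x,o)+d(y,o)-d(x,y)]$. The space is {\sl Gromov hyperbolic} if $\min\{(x|z)_o,(y|z)_o\}-(x|y)_o$ is bounded above on $S^4$. A {\sl Gromov sequence} is a sequence with $(x_i|x_j)_o\to+\infty$ as $i,j\to\infty$. The {\sl Gromov boundary} is the set of Gromov sequences modulo the relation $(x_j|y_j)_o\to+\infty$. Convergence to one of its points means that the Gromov product with that point tends to $+\infty$.
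\end{dfn}

\begin{prop}[{\cite[Proposition 3.1]{Bow}}]\label{bowditch}
Let $(S,d)$ be a length space and $M\geq0$. Suppose that to all $x,y\in S$ we assign a path-connected set $\G(x,y)=\G(y,x)$ containing $x$ and $y$, in such a way that
\begin{enumerate}
\item $\operatorname{diam}\G(x,y)\leq M$ whenever $d(x,y)\leq1$;
\item $\G(x,y)$ lies in the $M$-neighborhood of $\G(x,z)\cup\G(z,y)$ for all $x,y,z$.
\end{enumerate}
Then $S$ is Gromov hyperbolic, and $(x|y)_o-d(o,\G(x,y))$ is bounded.
\end{prop}

Bowditch proves, for connected graphs and connected subgraphs $\G(x,y)$, that the graph is hyperbolic and that $\G(x,y)$ is uniformly Hausdorff close to any geodesic from $x$ to $y$. To obtain the form above, join two points of $S$ by an edge when their distance is less than $1$. The resulting graph distance differs from $d$ by at most $1$.

From now on $\Omega\subset\subset\C^n$ is a domain with $C^\infty$ boundary, $k:=k_\Omega$, and $\delta$ is the signed boundary distance, positive in $\Omega$. We write $\D_r:=\{|\zeta|<r\}$ and $\D:=\D_1$. A {\sl disc centered at $x$} is a holomorphic map $f:\D\to\Omega$ with $f(0)=x$. It satisfies $k(x,f(\zeta))\leq1$ for $|\zeta|\leq1/2$.

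Let $\|\cdot\|_x$ be the Kobayashi--Busemann norm, whose closed unit ball is the closed convex hull of the vectors $f'(0)$, with $f$ a disc centered at $x$. By \cite{Kob}, $k$ is the length distance of this norm. We have
\begin{equation}\label{trivial}
|X|\lesssim\|X\|_x\leq |X|/\delta(x).
\end{equation}
The constants in $\lesssim$ and $O(\cdot)$ never depend on the points, vectors or discs considered.

The next lemma produces discs that climb into the domain.

\begin{lem}\label{concave}
Let $\sigma_j\to\sigma$ in $C^3$ near $y\in\C^n$ be real functions, with $\partial\sigma(y)\neq0$. Assume that the complex Hessian of $\sigma$ at $y$ is positive on some $X\in\ker\partial\sigma(y)$. If $y_j\to y$ and $\sigma_j(y_j)>0$, then there are $c>0$ and, for large $j$, holomorphic maps $g_j:\D\to\{\sigma_j>0\}$ with $g_j(0)=y_j$ and $\sigma_j(g_j(1/2))\geq c$.
\end{lem}

\begin{proof}
Choose $X_j\to X$ in $\ker\partial\sigma_j(y_j)$. Choose bounded vectors $Y_j$ so that the Taylor expansion of $\sigma_j(y_j+\zeta X_j+\zeta^2Y_j)$ contains no term in $\zeta^2$. This function equals $\sigma_j(y_j)+c_j|\zeta|^2+O(|\zeta|^3)$ with $\lim c_j>0$. Now restrict to a small fixed disc.
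\end{proof}

\section{Normal coordinates and Levi-generic domains}

Fix an integer $m\geq4$ and a point $p\in\partial\Omega$. Choose unitary affine coordinates $(z,w_0)\in\C^{n-1}\times\C$ centered at $p$, in which the inner normal is the positive $\Re w_0$-axis. Substitute
\[
w_0=w(1+\ell(z))+G_2(z)+\dots+G_m(z),
\]
where $\ell$ is linear and $G_j$ is a holomorphic homogeneous polynomial of degree $j$. Near $p$ the domain takes the form
\[
\sigma(z,w):=\Re w-\Phi(z,\Im w)>0.
\]
There is a unique $\ell$ for which $\Phi(z,t)$ has no terms $tz_i$, $t\bar z_i$. Then there are unique $G_2,\dots,G_m$, found in this order, for which $\Phi(z,0)$ has no pluriharmonic terms of degree at most $m$. Indeed, $G_j$ changes the part of degree $j$ of $\Phi(z,0)$ by $-\Re G_j$ and does not affect lower degrees. We obtain
\begin{equation}\label{normalform}
\Phi(z,t)=P_2(z)+\dots+P_m(z)+O(|z|^{m+1}+|t||z|^2+t^2),
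\end{equation}
where $P_j$ is real, homogeneous of degree $j$, and has no pluriharmonic terms.

We call $(z,w)$ {\sl normal coordinates} at $p$. They are defined on a ball of fixed radius, all bounds are uniform in $p$, and $\sigma$ is comparable to $\delta$. The point at distance $h$ on the inner normal has coordinates $(0,h)$. Viewed as a polynomial on the complex tangent space, $P_j$ depends smoothly on the $j$-jet of a defining function at $p$, and not on $m$. If $x\in\Omega$ is close to $\partial\Omega$, the {\sl normal coordinates of $x$} are those at the nearest boundary point.

We write
\[
P_2(z)=L(z,z),\qquad P_3(z)=2\Re\Gamma(z,z;z).
\]
Here $L$ is the Levi form, linear in its first argument. The form $\Gamma$ is symmetric bilinear in its first two arguments and antilinear in the third.

\begin{dfn}\label{defgeneric}
A point $p\in\partial\Omega$ is {\sl exceptional} if $L\geq0$ and there is a nonzero $v\in\ker L$ such that
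\begin{enumerate}
\item $\Gamma(e,v;v)=0$ for all $e\in\C^{n-1}$;
\item either $\dim\ker L\geq2$, or the coefficient of $\zeta^3\bar\zeta$ in $P_4(\zeta v)$ vanishes.
\end{enumerate}
The domain $\Omega$ is {\sl Levi-generic} if it has no exceptional points.
\end{dfn}

As usual, a neighborhood of $\Omega=\{r<0\}$ in the $C^s$ topology consists of the domains $\{r'<0\}$, with $r'$ close to $r$ in $C^s$ on a neighborhood of $\overline\Omega$.

\begin{prop}\label{opendense}
Levi-genericity is $C^4$-open and $C^\infty$-dense.
\end{prop}

\begin{proof}
We may take $|v|=1$, so being exceptional is a closed condition on the $4$-jet. Since $\partial\Omega$ is compact, this gives openness.

Let $U$ be a small neighborhood of $0$ in the space of real polynomials of degree at most $4$ on $\C^n$, and let $N=\dim U$. The pairs $(q,p)$ with $q\in U$, $p$ near $\partial\Omega$ and $(r+q)(p)=0$ form a manifold of dimension $N+2n-1$. Locally, choose a unitary frame of the complex tangent space as a smooth function of the unit normal. The map $(q,p)\mapsto(P_2,P_3,P_4)$ is then a submersion. Indeed, adding to $q$ a polynomial that vanishes to order $j$ at $p$ changes $P_j$ arbitrarily, and leaves $P_i$ unchanged for $i<j$.

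Consider the triples $(q,p,[v])$ as in Definition \ref{defgeneric} with $\dim\ker L=\nu$. Corank $\nu$ has real codimension $\nu^2$, and the choice of $[v]$ adds $2\nu-2$ dimensions. Condition (1) imposes $2n-2$ independent real equations on $P_3$. If $\nu=1$, condition (2) imposes two more on $P_4$. Hence these triples lie in a manifold of dimension $N-(\nu-1)^2$ if $\nu\geq2$, and $N-2$ if $\nu=1$. Their projection to $U$ has measure zero, so $\{r+q<0\}$ is Levi-generic for almost every $q\in U$.
\end{proof}

\section{Domains with contracting normal flow are Gromov hyperbolic}

Fix $a\in(0,1)$ so small that $\delta$ is smooth on $\{|\delta|\leq4a\}$, and that $\nabla\delta(x)\cdot\nabla\delta(y)>0$ for $x,y$ in this set with $|x-y|\leq2a$. We also require normal coordinates to be defined for $|z|,|w|\leq4a$. Put $\Omega_a:=\{\delta\geq a\}$, take $o\in\Omega_a$, and let $D\geq1$ bound the $k$-diameter of the compact set $\Omega_a$.

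Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,2a]$ and to $0$ on $[3a,\infty)$. The {\sl normal flow} $T_h$ is the flow of $\chi(\delta)\nabla\delta$ on $\overline\Omega$. We only use times $0\leq h\leq a$, and write $x^h:=T_h(x)$. If $\delta(x)\leq a$, then $x^h=x+h\nabla\delta(x)$ and $\delta(x^h)=\delta(x)+h$. The flow maps $\Omega_a$ into itself, and $x^a\in\Omega_a$ for all $x$.

\begin{dfn}
The {\sl reach} of $x\in\Omega$ at radius $R\geq0$ is
\[
H_R(x):=\sup\{\delta(y)\colon k(x,y)\leq R\}.
\]
\end{dfn}

\begin{lem}\label{push}
There are constants $C_0\geq1$ and $C$ such that for all $x\in\Omega$:
\begin{enumerate}
\item $\|dT_hX\|_{x^h}\leq C_0\|X\|_x$, so that $T_h$ is $C_0$-Lipschitz for $k$;
\item $k(x^s,x^h)\leq C+\log(h/s)$ for $0<s\leq h\leq a$;
\item $k(x,x^h)\leq C(1+R)$ for $h\leq\min\{a,H_R(x)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in\Omega_a$ everything follows from compactness, so let $\delta(x)\leq a$.

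(1) Let $f$ be a disc centered at $x$. By the Cauchy estimates, $|f-x|\leq a$ on a fixed disc $\D_c$. By the choice of $a$, the translate $f+h\nabla\delta(x)$ maps $\D_c$ into $\Omega$. Hence $\|X\|_{x^h}\lesssim\|X\|_x$. The vector $dT_hX-X$ is $O(h|X|)$, so by \eqref{trivial} its norm at $x^h$ is $O(|X|)=O(\|X\|_x)$.

(2) By \eqref{trivial}, $k(x^s,x^h)\leq\log\frac{\delta(x)+h}{\delta(x)+s}$ for $0\leq s\leq h$.

(3) If $h\leq\delta(x)$, the last inequality gives $k(x,x^h)\leq\log2$. By continuity we may thus assume $\delta(x)<h<H_R(x)$. Then some path from $x$ of length at most $R+1$ contains a point $y$ with $\delta(y)=h$. Therefore
\[
k(x,x^h)\leq k(x,y)+k(y,y^h)+k(y^h,x^h)\leq(1+C_0)(R+1)+\log2.\qedhere
\]
\end{proof}

\begin{dfn}
The normal flow is {\sl contracting} if for every $\epsilon>0$ there is $R$ such that
\[
k(x,x^h)\geq R\quad\Longrightarrow\quad\|dT_hX\|_{x^h}\leq\epsilon\|X\|_x\ \text{ for all }X\in\C^n.
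\]
\end{dfn}

\begin{thm}\label{criterion}
If the normal flow is contracting, then $(\Omega,k)$ is Gromov hyperbolic and the conclusions of Theorem \ref{main4} hold.
\end{thm}

\begin{proof}
We first show that for every $D'$ there is $R$ such that
\begin{equation}\label{merge}
k(u,v)\leq D'\ \text{ and }\ k(u,u^h)\geq R\quad\Longrightarrow\quad k(u^h,v^h)\leq1.
\end{equation}
Join $u$ to $v$ by a path of length at most $D'+1$. By Lemma \ref{push}(1), each of its points $y$ satisfies $k(y,y^h)\geq R-(1+C_0)(D'+1)$. If $R$ is large, $T_h$ therefore shortens the path by the factor $D'+1$. This proves \eqref{merge}.

For $x,y\in\Omega$, let $\mm(x,y)$ be the least $h\in[0,a]$ with $k(x^h,y^h)\leq D$. It exists because $x^a,y^a\in\Omega_a$. By Lemma \ref{push}(1),
\begin{equation}\label{after}
k(x^h,y^h)\leq C_0D\qquad\text{for }\mm(x,y)\leq h\leq a.
\end{equation}
With $\mm=\mm(x,y)$, let $\G(x,y)$ consist of the points $x^h,y^h$ for $0\leq h\leq\mm$, together with a path of length at most $D+1$ between $x^\mm$ and $y^\mm$.

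We check the hypotheses of Proposition \ref{bowditch}. If $k(x,y)\leq1$, then $\mm=0$, which gives (1). For (2) we may assume that $\mm(x,z)\leq s:=\mm(z,y)$. It suffices to treat the points $x^h,y^h$ with $h\leq\mm$.

Suppose $h\leq s$. Then $y^h,z^h\in\G(z,y)$. Moreover, either $x^h\in\G(x,z)$, or $k(x^h,z^h)\leq C_0D$ by \eqref{after}.

Suppose $s<h<\mm$. We have $k(x^s,y^s)\leq D':=(C_0+1)D$, whereas $k(x^h,y^h)>1$. By \eqref{merge}, both $k(x^s,x^h)$ and $k(y^s,y^h)$ are at most $R$. This remains true for $h=\mm$ by continuity, and we are back in the previous case.

Hence $(\Omega,k)$ is Gromov hyperbolic and
\begin{equation}\label{product}
(x|y)_o=k(o,\G(x,y))+O(1).
\end{equation}
The identification of the Gromov boundary, with its topology, amounts to the following three facts.

\smallskip
(a) {\it If $x,y\to p\in\partial_\infty\Omega$, then $(x|y)_o\to+\infty$.} For fixed $h>0$ we have $x^h,y^h\to p^h$. Thus $\mm(x,y)\to0$, and the two normal segments in $\G(x,y)$ shrink to $p$. Now use \eqref{product}.

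\smallskip
(b) {\it If $(x|y)_o\to+\infty$, then $\delta(x)\to0$ and $|x-y|\to0$.} By \eqref{product}, $\delta(x^\mm)\to0$, so $\delta(x)\to0$ and $\mm\to0$. On the path between $x^\mm$ and $y^\mm$ we have $k(u,u^a)\geq k(o,u)-D\to+\infty$. Hence $|X|\lesssim\|dT_aX\|_{u^a}=o(\|X\|_u)$ there, and the Euclidean length of this path tends to $0$.

\smallskip
(c) {\it Every Gromov sequence $\{x_j\}$ converges to a point of $\partial_\infty\Omega$.} By (b) it converges to some $p\in\partial\Omega$. Suppose that $p\notin\partial_\infty\Omega$. Then $p$ is the limit of a $k$-bounded sequence. Applying $T_h$ to that sequence, we find $M\geq D$ with $k(o,p^h)\leq M$ for all $h\in(0,a]$. Take any $i$ so large that $k(o,x_i)>M+C_0D+2$, and put $h:=\delta(x_i)<a$. For large $j$ we have $k(o,x_j^h)\leq M+1$. Since $k(x_i,x_i^h)\leq\log2$, it follows that $k(x_i^h,x_j^h)>C_0D$. By \eqref{after}, $h<\mm(x_i,x_j)$, so $x_j^h\in\G(x_i,x_j)$. Thus $(x_i|x_j)_o\leq M+O(1)$ for arbitrarily large $i,j$, a contradiction.

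\smallskip
Finally, a strongly pseudoconvex point has a local holomorphic peak function, so it belongs to $\partial_\infty\Omega$ by \cite[Lemma 2.1.3]{Gau}. If the Levi form at $p$ has a negative eigenvalue, Lemma \ref{concave} shows that $H_1$ is bounded below near $p$. Then $k(o,\cdot)$ is bounded near $p$.
\end{proof}

\section{Analytic discs in Levi-generic domains are small}

We say that $\Omega$ has {\sl small discs} if there are $R$ and $C$ such that
\begin{equation}\label{small}
|f'(0)|^4\leq C\,H_R(f(0))\qquad\text{for every disc }f:\D\to\Omega.
\end{equation}
The next result is the only place where genericity is used.

\begin{prop}\label{genericsmall}
A Levi-generic domain has small discs.
\end{prop}

\begin{proof}
Otherwise there are discs $f_j$ with $|f_j'(0)|^4>jH_j(f_j(0))$. We will produce an exceptional point. Subsequences are taken without comment.

Let $\zeta_j$ maximize $(\frac12-|\zeta|)|f_j'(\zeta)|$ on $\overline\D_{1/2}$, and set
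\[
f(\zeta):=f_j\big(\zeta_j+\tfrac12j^{-1/8}(\tfrac12-|\zeta_j|)\zeta\big),\qquad x:=f(0),\qquad\rho:=|f'(0)|.
\]
We drop the index $j$ from these and related objects. For large $j$ we have $f(\D_2)\subset f_j(\D_{1/2})$ and $|f'|\leq2\rho$ on $\D_2$. Moreover $\frac14j^{-1/8}|f_j'(0)|\leq\rho\lesssim j^{-1/8}$. Hence $\rho\to0$ and
\begin{equation}\label{noclimb}
H_R(x)=o(\rho^4)\qquad\text{for every fixed }R.
\end{equation}
In particular $\delta\circ f=o(\rho^4)$ on $\D_2$, and $x\to p\in\partial\Omega$.

Write $f=(z,w)$ in the normal coordinates of $x$, with $m=4$. We choose the frames so that the Levi form is diagonal, with eigenvalues $\lambda_1\leq\dots\leq\lambda_{n-1}$, and assume that they converge. The data at $p$ carry a subscript $p$. We have $z(0)=0$, $w(0)=\delta(x)$, and $\Re w=\sigma+\Phi=O(\rho^2)$ on $\D_2$. Therefore, on $\D$,
\begin{equation}\label{rough}
|z(\zeta)|\lesssim\rho|\zeta|,\qquad|w(\zeta)-\delta(x)|\lesssim\rho^2|\zeta|.
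\end{equation}
Thus $z/\rho$ converges to a holomorphic map $g$, and $v:=g'(0)$ is a unit vector.

\smallskip
{\it Step 1: $L_p\geq0$ and $v\in\ker L_p$.} If $L_p$ had a negative eigenvalue, Lemma \ref{concave} would give $H_1(x)\gtrsim1$, against \eqref{noclimb}. Dividing $\Re w=\sigma+\Phi$ by $\rho^2$ and passing to the limit, we see that $L_p(g,g)$ is harmonic. Hence $L_p(v,v)=0$.

\smallskip
{\it Step 2: $\Gamma_p(e,v;v)=0$ for all $e$.} Suppose not. We translate $f$ in a direction in which the boundary becomes concave along it, and use the translates to climb to height $\rho^4$.

Choose a unit vector $e$ with $\Re\Gamma_p(e,v;v)<0$. There are $c_0,s_0>0$ such that, for large $j$,
\[
-4\Re\Gamma(e,z(\zeta);z(\zeta))\geq2c_0\rho^2|\zeta|^2\qquad\text{on }\D_{s_0}.
\]
Put $G(z):=2L(z,e)+2\Gamma(z,z;e)$. The real derivative of $P_2+P_3$ in the direction $e$ is $\Re G(z)+4\Re\Gamma(e,z;z)$. Let $\kappa>0$ be a small constant. For $0<h\leq\kappa\rho^4$ define
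\[
b:=h^{3/4}/\rho,\qquad A_h:=\tfrac12(c_0hb\rho^2)^{1/2},
\]
and for $A\in\{0,A_h\}$ consider the map
\[
F_A(\zeta):=\big(z(\zeta)+be,\ w(\zeta)+bG(z(\zeta))+h+A\zeta\big).
\]
Along $f$, by \eqref{normalform} and \eqref{rough}, the $z$-gradient of $\Phi-P_2-P_3$ is $O(\rho^3|\zeta|^2)$, and $\partial_t\Phi=O(\rho^2|\zeta|)$. Also $G(z(\zeta))=O(\rho|\zeta|)$. Taylor's formula gives
\[
\sigma\circ F_A=\sigma\circ f+h+A\Re\zeta-4b\Re\Gamma(e,z;z)+O(b^2+b\rho^3|\zeta|^2)+o(A|\zeta|).
\]
Since $b^2\leq\kappa^{1/2}h$, for small $\kappa$ and large $j$ we get, on $\D_{s_0}$,
\[
\sigma\circ F_A\geq\tfrac12h+c_0b\rho^2|\zeta|^2-2A|\zeta|\geq\tfrac14h.
\]
So both maps $F_A$ send $\D_{s_0}$ into $\Omega$. They have the same center $\gamma(h):=(be,\delta(x)+h)$, and their derivatives at $0$ differ by $(0,A_h)$. Hence
\[
\|(0,1)\|_{\gamma(h)}\lesssim A_h^{-1}\lesssim h^{-7/8}\rho^{-1/2}.
\]
Since $\Phi(z,0)=O(|z|^2)$, for small $\kappa$ we also have $\|(e,0)\|_{\gamma(h)}\lesssim h^{-1/2}$. The path $\gamma$ starts at $x$, and its length is at most a constant times
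\[
\int_0^{\kappa\rho^4}\big(h^{-3/4}\rho^{-1}+h^{-7/8}\rho^{-1/2}\big)\,dh=4\kappa^{1/4}+8\kappa^{1/8}.
\]
At its endpoint $\delta\gtrsim\rho^4$. This contradicts \eqref{noclimb}.

\smallskip
{\it Step 3: $p$ is exceptional.} Suppose not. By Steps 1 and 2, $\ker L_p=\C v$ is the $z_1$-axis, and the coefficient of $z_1^3\bar z_1$ in $P_{4,p}$ is nonzero. Write $z=(z_1,z'')$, and let $\beta_1$ be the coefficient of $z_1^2\bar z_1$ in $P_3$. Set
\[
N:=|\lambda_1|\rho^2+|\beta_1|\rho^3+\rho^4.
\]
Then $N=o(\rho^2)$, while $\lambda_2,\dots,\lambda_{n-1}$ are bounded below by a positive constant. Along $f$ the cubic terms involving $z''$ are $O(|z''|\rho^2)$. Hence, on $\D$,
\[
c|z''|^2-CN\leq\Phi(z,\Im w)\leq C(|z''|^2+N).
\]
Now $\Re w\geq\Phi$, and $\Re w$ is harmonic with value $\delta(x)\leq N$ at $0$. So the mean of $|z''|^2$ on the circle $|\zeta|=3/4$ is $O(N)$. It follows that $|z''|^2=O(N)$ and $\Re w=O(N)$ on $\D_{1/2}$, and then that $w=O(N)$ on $\D_{1/4}$.

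Rescale by $z_1=\rho\xi_1$, $z''=\sqrt N\xi''$, $w=N\omega$. The rescaled discs converge on $\D_{1/4}$ to a holomorphic map $(\xi(\zeta),\omega(\zeta))$ with $\xi_1'(0)\neq0$. By \eqref{normalform}, the functions $\sigma/N$ converge in $C^\infty_{\rm loc}$ to $\Re\omega-\Psi(\xi)$, where
\[
\Psi(\xi)=\sum_{i\geq2}\big(\lambda_{i,p}|\xi_i|^2+2\Re(\beta_i\xi_1^2\bar\xi_i)\big)+\alpha_2|\xi_1|^2+2\Re(\alpha_3\xi_1^2\bar\xi_1)+\alpha_4P_{4,p}(\xi_1,0).
\]
Here $\beta_i\in\C$ and $(\alpha_2,\alpha_3,\alpha_4)=\lim N^{-1}(\lambda_1\rho^2,\beta_1\rho^3,\rho^4)\neq0$. The terms $\xi_i|\xi_1|^2$ with $i\geq2$ disappear in the limit by Step 2.

In the holomorphic coordinates $\xi_1$ and $\eta_i:=\xi_i+\beta_i\xi_1^2/\lambda_{i,p}$ we have
\[
\Psi=\sum_{i\geq2}\lambda_{i,p}|\eta_i|^2+Q(\xi_1).
\]
Completing the squares only changed the coefficient of $|\xi_1|^4$. So one of the monomials $|\xi_1|^2$, $\xi_1^2\bar\xi_1$, $\xi_1^3\bar\xi_1$ occurs in $Q$, and the polynomial $Q_{1\bar1}:=\partial^2Q/\partial\xi_1\partial\bar\xi_1$ is not zero.

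The limit disc satisfies $\Re\omega=\Psi(\xi)$. Taking the Laplacian gives
\[
\sum_{i\geq2}\lambda_{i,p}|\eta_i'|^2+Q_{1\bar1}(\xi_1)|\xi_1'|^2=0.
\]
Since $\xi_1$ is an open map, the last term is nonzero at some $\zeta_0\in\D_{1/4}$. Hence $Q_{1\bar1}(\xi_1(\zeta_0))<0$. Apply Lemma \ref{concave} to the functions $\sigma/N$ at the rescaled points $f(\zeta_0)$. It gives $H_2(x)\gtrsim N\geq\rho^4$, which again contradicts \eqref{noclimb}.
\end{proof}

\section{Estimates at the scale of the reach and proof of the main theorems}

\begin{dfn}
We say that $\Omega$ satisfies $(E_m)$ if there are $R,C,a_0>0$ with the following property. Let $f$ be a disc centered at $x$, with $H:=H_R(x)\leq a_0$, and write $f'(0)=(X,Y)$ in the normal coordinates of $x$. Then
\[
|Y|+|X|^m+\sum_{j=2}^m\max_{|\zeta|=1}|P_j(\zeta X)|\leq CH.
\]
\end{dfn}

\begin{prop}\label{contraction}
If $\Omega$ satisfies $(E_m)$, then its normal flow is contracting.
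\end{prop}

\begin{proof}
We may assume $a_0\leq a$. Let $H=H_R(x)$. If $H>a_0$, then $k(o,x)$ is bounded, and so is $k(x,x^h)$ by Lemma \ref{push}(1). If $H\leq a_0$, Lemma \ref{push}(2) and (3) give $k(x,x^h)\leq C+\log^+(h/H)$. It is therefore enough to prove that
\begin{equation}\label{decay}
\|dT_hf'(0)\|_{x^h}\lesssim(H/h)^{1/m}
\end{equation}
for every disc $f$ centered at $x$, when $H\leq a_0$ and $H\leq h\leq a$.

In the normal coordinates of $x$, consider $g(\zeta):=(\zeta X,\delta(x)+h+\zeta Y)$ for $|\zeta|\leq\kappa(h/H)^{1/m}$. If $\kappa$ is a small constant, $g$ stays in the coordinate neighborhood, and \eqref{normalform} and $(E_m)$ give
\[
\sigma(g(\zeta))\geq h-C'H(|\zeta|+|\zeta|^m)>0.
\]
Thus $\|g'(0)\|_{x^h}\lesssim(H/h)^{1/m}$. The vectors $g'(0)$ and $dT_hf'(0)$ differ by $O(h|f'(0)|)$. By \eqref{trivial}, the norm of this difference at $x^h$ is $O(|f'(0)|)=O(H^{1/m})$. This proves \eqref{decay}.
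\end{proof}

We next show that small discs imply $(E_4)$. Put $P:=P_2+P_3$ and $\Gamma(X):=\Gamma(X,X;X)$. The complex Hessian of $P$ at $z$ is
\[
L_z(X,X')=L(X,X')+2\Gamma(z,X;X')+2\overline{\Gamma(z,X';X)},
\]
and we write $L_z(X):=L_z(X,X)$. The key point is that, for fixed $X,X'$ and a holomorphic map $z(\zeta)$, the function $L_{z(\zeta)}(X,X')$ is harmonic, with
\begin{equation}\label{derivative}
\partial_\zeta L_{z(\zeta)}(X,X')=2\Gamma(z'(\zeta),X;X').
\end{equation}

\begin{lem}\label{harnack}
Let $(z,w):\D\to\C^{n-1}\times\C$ be holomorphic, with $z(0)=0$ and $|z'|\leq\rho$. Let $H>0$. Assume that $u:=\Re w-P(z)$ satisfies $|u|\leq H$, and that
\begin{equation}\label{almost}
L_{z(\zeta)}(X)\geq-H-H^{1/3}|\Gamma(X)|^{2/3}\qquad\text{for }\zeta\in\D,\ |X|\leq n\rho.
\end{equation}
Then $|L_0(z'(0))|+|\Gamma(z'(0))|+|w'(0)|\lesssim H$, with a constant depending only on $n$.
\end{lem}

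\begin{proof}
Put $\lambda(\zeta):=L_{z(\zeta)}(z'(\zeta))=-\partial_\zeta\partial_{\bar\zeta}u$ and $\mathcal X:=z'(\overline\D_{1/2})$. In Steps 1--3 we do not use $z(0)=0$, but we assume that
\[
\lambda\leq4\Lambda\ \text{ on }\D,\qquad\text{for some }\Lambda\geq H.
\]

\smallskip
{\it Step 1: for $X\in\mathcal X$ we have $|\Gamma(X)|\lesssim\Lambda$, and $L_{z(\zeta)}(X)\lesssim\Lambda$ on $\D_{3/4}$.} Let $X=z'(\zeta_1)$ and $\epsilon:=H+H^{1/3}|\Gamma(X)|^{2/3}$. The function $L_{z(\zeta)}(X)+\epsilon$ is harmonic and nonnegative on $\D$, and is at most $4\Lambda+\epsilon$ at $\zeta_1$. By Harnack's inequality, it and its gradient are $O(\Lambda+\epsilon)$ on $\D_{3/4}$. By \eqref{derivative},
\[
|\Gamma(X)|\lesssim\Lambda+H^{1/3}|\Gamma(X)|^{2/3}.
\]
Hence $|\Gamma(X)|\lesssim\Lambda$ and $\epsilon\lesssim\Lambda$.

\smallskip
{\it Step 2: $N:=\sup_{X_i\in\mathcal X}|\Gamma(X_1,X_2;X_3)|\lesssim\Lambda$.} Apply \eqref{almost} to $X_2+\alpha X_3$ for all $|\alpha|=1$. Together with Step 1, this gives
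\[
|L_{z(\zeta)}(X_2,X_3)|\lesssim\Lambda+H^{1/3}N^{2/3}\qquad\text{on }\D_{3/4}.
\]
The gradient estimate for harmonic functions and \eqref{derivative} yield $N\lesssim\Lambda+H^{1/3}N^{2/3}$, which proves the claim.

\smallskip
{\it Step 3: if $\lambda(0)=\Lambda$, then $\Lambda\lesssim H$.} Choose a basis $X_1,\dots,X_d\in\mathcal X$ of the span of $\mathcal X$ whose determinant has maximal modulus. By Cramer's rule, $z'=\sum g_iX_i$ with $g=(g_1,\dots,g_d)$ holomorphic and $|g_i|\leq1$ on $\D_{1/2}$. By \eqref{almost} and Step 2, there is $\eta\lesssim H^{1/3}\Lambda^{2/3}$ such that the Hermitian forms
\[
Q_\zeta(c):=L_{z(\zeta)}\Big(\sum c_iX_i\Big)+\eta|c|^2,\qquad c\in\C^d,
\]
are nonnegative for $|c|=1$ and $\zeta\in\D$. So they are positive semidefinite. They depend harmonically on $\zeta$, so $Q_0\leq3Q_\zeta$ on $\D_{1/2}$ by Harnack's inequality.

Fix a radial test function $\varphi\geq0$ supported in $\D_{1/2}$, with integral $1$. Since $Q_0(g(\zeta))$ is subharmonic,
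\[
\Lambda\leq Q_0(g(0))\leq\int\varphi\,Q_0(g)\leq3\int\varphi\,Q_\zeta(g(\zeta))\leq3\int\varphi\lambda+3d\eta.
\]
Now $\int\varphi\lambda=-\int u\,\partial_\zeta\partial_{\bar\zeta}\varphi=O(H)$. Thus $\Lambda\lesssim H+H^{1/3}\Lambda^{2/3}$, that is, $\Lambda\lesssim H$.

\smallskip
{\it Conclusion.} Let $\zeta_0$ maximize $(\frac12-|\zeta|)^2\lambda(\zeta)$ on $\overline\D_{1/2}$, and denote the maximum by $4\Lambda$. If $\Lambda\geq H$, reparametrize $(z,w)$ by $\zeta\mapsto\zeta_0+\frac12(\frac12-|\zeta_0|)\zeta$. The new map satisfies the assumptions of Step 3, so $\Lambda\lesssim H$ in any case. Hence $\lambda\lesssim H$ on $\D_{1/4}$.

Step 1, applied to $z(\zeta/4)$, now gives $|\Gamma(z'(\zeta))|\lesssim H$ on $\D_{1/8}$. By \eqref{almost}, $|\lambda|\lesssim H$ there. So $u$ and its Laplacian are $O(H)$ on $\D_{1/8}$, and therefore $|w'(0)|=2|\partial_\zeta u(0)|\lesssim H$.
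\end{proof}

\begin{prop}\label{E4}
If $\Omega$ has small discs, then it satisfies $(E_4)$.
\end{prop}

\begin{proof}
Let $R$ be as in \eqref{small}, and let $f$ be a disc centered at $x$. Put $H':=H_{R+1}(x)$, which we may assume to be small. On $\D_{1/2}$ we have $\delta\circ f\leq H'$, and $|f'|^4\lesssim H'$ by \eqref{small}.

Write $f=(z,w)$ in the normal coordinates of $x$. Then $\Re w=\sigma+\Phi=O(H'^{1/2})$ on $\D_{1/2}$, so $w=O(H'^{1/2})$ on $\D_{1/4}$. Replacing $f$ with $f(\zeta/8)$, we may assume that on $\D_2$
\[
|z|,|z'|\leq\rho\lesssim H'^{1/4},\qquad|w|\lesssim H'^{1/2},\qquad 0<\sigma\circ f\lesssim H'.
\]
By \eqref{normalform},
\begin{equation}\label{model}
\sigma=\Re w-P(z)+O(H')\qquad\text{when }|z|\lesssim H'^{1/4},\ |\Im w|\lesssim H'^{1/2}.
\end{equation}
In particular $|\Re w-P(z)|\lesssim H'$ along $f$.

We now verify \eqref{almost}. Let $(z_0,w_0)\in f(\D)$ and $|X|\leq n\rho$, and suppose that $\theta:=-L_{z_0}(X)>0$. We have
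\[
P(z_0+\zeta X)=P(z_0)+\Re G(\zeta)-\theta|\zeta|^2+2|\zeta|^2\Re(\zeta\Gamma(X)),
\]
where $G$ is a holomorphic polynomial with $G(0)=0$ and $|G|\lesssim H'^{1/2}$ on $\D$. Put
\[
g(\zeta):=(z_0+\zeta X,\ w_0+G(\zeta)+AH').
\]
If the constant $A$ is large enough, \eqref{model} gives
\[
\sigma(g(\zeta))>\tfrac12\theta|\zeta|^2\qquad\text{for }|\zeta|\leq s:=\min\Big\{1,\frac{\theta}{4|\Gamma(X)|}\Big\}.
\]
The point $g(s/2)$ is at bounded distance from $x$. Indeed, $k(x,x^{AH'})$ is bounded by Lemma \ref{push}(2) and (3). The translate $f+(0,AH')$ maps $\D_2$ into $\Omega$, so $k(x^{AH'},g(0))\leq1$. Finally $k(g(0),g(s/2))\leq1$.

Hence $\theta s^2\lesssim H_{R'}(x)$ for a fixed $R'\geq R+1$. This is \eqref{almost}, with $H$ a fixed multiple of $H_{R'}(x)\geq H'$. Lemma \ref{harnack} and the bound $|z'(0)|^4\lesssim H'$ give $(E_4)$.
\end{proof}

\begin{prop}\label{Em}
If $\Omega\subset\subset\C^2$ is of finite type, then it satisfies $(E_m)$ for some $m$.
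\end{prop}

\begin{proof}
At each boundary point some $P_j$ is nonzero, since otherwise the curves $\{w=0\}$ would have arbitrarily high order of contact. By compactness there are $m\geq4$ and $c>0$ such that, at every boundary point, the function
\[
N(s):=\sum_{j=2}^m s^j\max_{|z|=1}|P_j(z)|
\]
satisfies $N(1)\geq c$. Thus $N(s)\geq c\min\{s^2,s^m\}$. Since $f'(0)=(X,Y)$ is bounded, it suffices to show that $N(|X|)+|Y|\lesssim H:=H_1(x)$.

Suppose that this fails along a sequence of discs, whose index we suppress. Then $H\to0$. After restricting to a fixed smaller disc, we may assume that $f=(z,w)$ is holomorphic near $\overline\D$, takes values in the normal coordinate neighborhood of $x$, and satisfies $\sigma\circ f\lesssim H$. Choose $\tau\to0$ with
\[
H=o(N(\tau)),\qquad N(\tau)=o\big(N(|X|)+|Y|\big).
\]
Define a gauge and a Finsler metric by
\[
S(z,w):=\max\{\tau,|z|,N^{-1}(|w|)\},\qquad F:=\frac{|dz|}{S}+\frac{|dw|}{N(S)}.
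\]
Since $sN'(s)\geq2N(s)$, we have $|d\log S|\leq F$. Moreover $S(x)=\tau$, so $F(f'(0))\to+\infty$.

Let $\zeta_0$ maximize $(1-|\zeta|)F(f'(\zeta))$, and put $g(\zeta):=f(\zeta_0+\zeta/F(f'(\zeta_0)))$. Eventually $g$ is defined on $\D$, with $F(g'(0))=1$ and $F(g')\leq2$. So $S\circ g$ is comparable to $s:=S(g(0))$ on $\D$. Consequently, in the coordinates $(z/s,w/N(s))$, a subsequence of the maps $g$ converges to a nonconstant holomorphic map $(\xi,\omega)$.

If $s$ does not tend to $0$, a subsequence of the maps $g$ themselves converges to a nonconstant disc in $\partial\Omega$. This is excluded by finite type. So $s\to0$. By \eqref{normalform}, a subsequence of the functions $\Phi(s\xi,N(s)t)/N(s)$ converges to a nonzero real polynomial $\Psi(\xi)$ without harmonic terms. Since $\sigma\circ g=o(N(s))$, we get $\Re\omega=\Psi(\xi)$ on $\D$. Taking the Laplacian gives $(\Delta\Psi)(\xi)\,|\xi'|^2=0$. Hence $\xi$ is constant, and then so is $\omega$, a contradiction.
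\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{main2}, \ref{main3} and \ref{main4}]
A Levi-generic domain has small discs by Proposition \ref{genericsmall}. A domain as in Theorem \ref{main3} satisfies \eqref{small} with $R=0$. In both cases $(E_4)$ holds by Proposition \ref{E4}. A domain of finite type in $\C^2$ satisfies some $(E_m)$ by Proposition \ref{Em}.

In all three cases the normal flow is contracting by Proposition \ref{contraction}. Theorem \ref{criterion} then gives Gromov hyperbolicity and Theorem \ref{main4}.

The openness and density in Theorem \ref{main} are Proposition \ref{opendense}. Lastly, a compact real-analytic hypersurface of $\C^n$ contains no germ of complex curve \cite{DF1}, and is therefore of finite type \cite{DA}. This gives the second assertion of Theorem \ref{main2}.
\end{proof}

\end{document}
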